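# A short proof of the quenched invariance principle for dynamic random conductances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the quenched invariance principle for the random walk among uniformly elliptic, space-time ergodic conductances on $\mathbb Z^d$. It works for every $d\ge1$ and needs no mixing assumption. The walk is written as a martingale, plus a bounded term, plus the time integral of the divergence of a small vector field. An energy identity bounds the last term. We construct no exact corrector, and we use no sublinearity theorem, Gaussian bound or regularity theory.

## 1. Introduction

Let $(\tau_{t,x})$ be a jointly measurable, measure-preserving, ergodic action of $\mathbb R\times\mathbb Z^d$ on a probability space $(\Omega,\mathcal F,\mathbb P)$. Let $a_1,\dots,a_d:\Omega\to[C_l,C_u]$ be measurable, where $0<C_l\le C_u<\infty$. At time $t$, the unoriented edge $\{x,x+e_i\}$ has conductance $\mu_{x,x+e_i}(t)=a_i(\tau_{t,x}\omega)$. Under $P^\omega_{s,x}$, the walk $X$ starts from $x$ at time $s$ and has generator
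$$\mathcal L_tf(x)=\sum_{y\sim x}\mu_{xy}(t)\,\big(f(y)-f(x)\big).$$
For real $n\ge 1$, put $X^n_t=n^{-1}X_{n^2t}$.

**Theorem.** *Let $d\ge1$. There is a deterministic matrix $\Sigma\ge 2C_l I$ with the following property. For $\mathbb P$-a.e. $\omega$, the law of $X^n$ under $P^\omega_{0,0}$ converges in $D([0,\infty),\mathbb R^d)$, as $n\to\infty$, to that of Brownian motion with covariance $\Sigma$.*

This contains the main theorem of Andres [2, Theorem 1.3] and its variant for all dimensions [2, Theorem 1.4], without their mixing hypotheses. The remark at the end reconciles the measurability conventions.

### Previous results

The proof in [2] constructs a corrector by perturbing a normal operator. It then controls the corrector using Gaussian heat kernel bounds, two-walk estimates and the theory of fractional coboundaries.

Mixing is already known to be unnecessary. Andres, Chiarini, Deuschel and Slowik [3] proved the theorem for $d\ge2$, and Deuschel and Slowik [8] for $d=1$, with moment conditions in place of uniform ellipticity. Biskup and Rodriguez [7] allowed the conductances to vanish. These proofs construct a space-time corrector, show that it is sublinear on average, and upgrade this to uniform sublinearity by Moser iteration. For $d=1$, Biskup [5] reached the optimal moment conditions by controlling the corrector with a dual walk.

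For static environments, heat kernel bounds can replace Moser iteration, as in Sidoravicius–Sznitman [16] and Biskup–Prescott [6]. See [4, §2.2] for the case of static diffusions. Closest in spirit to this note is Tóth's quenched central limit theorem for static doubly stochastic environments [17]. It combines Nash's bounds with an exact corrector and an ergodic argument showing that the corrector is negligible.

### What is new

The contribution is the proof, which concerns the uniformly elliptic case only. It removes the two steps common to the corrector proofs above: constructing the corrector and controlling its growth. Two observations replace them.

1. The resolvent equation, read as an ordinary differential equation in time, shows that its error term is the spatial divergence of a time-averaged flux. Convex combinations then give a *bounded* approximate corrector whose error is $\operatorname{div}g$, with $g$ small in $L^2(\mathbb P)$ (Lemma 3).
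2. Such an error can be estimated in a *fixed* environment by starting the walk from counting measure (Lemma 2). Cauchy–Schwarz transfers the estimate to the walk started at the origin.

To my knowledge this argument is new, although its ingredients have classical sources. Lemma 1 is due to Nash [15]. For its second half we use a weighted estimate from Mourrat–Otto [14, §3], who follow [10]. Lemma 2 is a time-inhomogeneous form of the $H_{-1}$ variance bound of Kipnis–Varadhan theory [11, 12]. Resolvent approximation and the use of convex combinations also come from that theory. Everything is proved below except the four textbook results in Section 2.

## 2. Notation and standard tools

After a linear change of time, we may assume $1\le a_i\le\Lambda$. Constants $c,C>0$ depend only on $d$ and $\Lambda$. We drop $\omega$ from the notation and write $P=P_{0,0}$ and $E=E_{0,0}$. The norm and inner product of $\ell^2(\mathbb Z^d)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. The norm of $L^2(\mathbb P)$ is $\|\cdot\|_{\mathbb P}$. Set
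$$\nabla_if(x)=f(x+e_i)-f(x),\qquad \operatorname{div}g(x)=\sum_{i=1}^d\big(g_i(x)-g_i(x-e_i)\big).$$

We identify a function $f$ on $\Omega$ with the stationary field $f(t,x)=f(\tau_{t,x}\omega)$. Thus $\nabla$ and $-\operatorname{div}$ are bounded, mutually adjoint operators, both on $\ell^2$ and on $L^2(\mathbb P)$. With $a=\operatorname{diag}(a_1,\dots,a_d)$, we have $\mathcal L_t=\operatorname{div}a(t,\cdot)\nabla$.

The transition kernel $p(s,x;t,y)$ is positive for $t>s$. It is doubly stochastic because $\mathcal L_t$ is symmetric. The number of jumps in a bounded time interval is dominated by a Poisson variable, which justifies the termwise differentiations below. Time derivatives are those of absolutely continuous functions and hold for a.e. $t$.

We use the following results.

**(T1) Ergodic theorems** [13, §§1.2, 6.2]. We use Birkhoff's theorem and its multiparameter version: for $f\in L^1(\mathbb P)$, almost surely,
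$$\lim_{R\to\infty}R^{-d-2}\int_0^{R^2}\sum_{|x|_\infty\le R}f(t,x)\,dt=2^d\,\mathbb Ef .$$

**(T2) Martingale invariance principle** [9, Theorem 7.1.4]. Let $M$ be a square-integrable martingale in $\mathbb R^d$ with $M_0=0$, uniformly bounded jumps and continuous predictable covariation. If $\langle M\rangle_t/t$ converges a.s. to a constant matrix $S$, then $n^{-1}M_{n^2\cdot}$ converges in law to Brownian motion with covariance $S$.

**(T3) Aldous' criterion** [1]. Let $Y^n$ be a sequence of càdlàg processes started at $0$, with jumps bounded by constants tending to $0$. Suppose that $Y^n_{\sigma_n+h_n}-Y^n_{\sigma_n}\to0$ in probability for all uniformly bounded stopping times $\sigma_n$ and all positive constants $h_n\to0$. Then $(Y^n)$ is tight.

**(T4) Weak compactness and Mazur's lemma.** A bounded sequence in a Hilbert space has a weakly convergent subsequence. Its weak limit is a norm limit of finite convex combinations of terms of the sequence.

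## 3. Two deterministic estimates

In this section the environment is fixed and arbitrary.

**Lemma 1.** *For all $s\in\mathbb R$, $z\in\mathbb Z^d$ and $t\ge0$,*
$$\|p(s,z;s+t,\cdot)\|^2\le C(1+t)^{-d/2},\qquad E_{s,z}|X_{s+t}-z|\le C\sqrt{1+t}.$$

*Proof.* We may take $(s,z)=(0,0)$. Write $p=p(0,0;t,\cdot)$ and $N(t)=\|p\|^2$. In Plancherel's formula, separate the frequencies $|\theta|\le\kappa$ from the others. Since $|\hat p|\le1$, this gives
$$N\le C\kappa^d+C\kappa^{-2}\|\nabla p\|^2\qquad\text{for all }\kappa>0.$$
Choosing $C\kappa^d=N/2$ yields Nash's inequality $\|\nabla p\|^2\ge cN^{1+2/d}$. As $\partial_tp=\mathcal L_tp$,
$$N'=-2\langle\nabla p,a\nabla p\rangle\le-cN^{1+2/d},\qquad N(0)=1.$$
Integrating gives the first bound.

Next let $m=d+1$, $\rho(x)=1+|x|$, $w=\rho^m$ and $F(t)=\|wp\|^2$. On each edge $\{x,y\}$,
$$(p_y-p_x)(w_y^2p_y-w_x^2p_x)=(w_yp_y-w_xp_x)^2-p_xp_y(w_y-w_x)^2,$$
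and $(w_y-w_x)^2\le C\rho_x^{m-1}\rho_y^{m-1}$. Summation by parts and Hölder's inequality therefore give
$$F'\le2\Lambda\sum_{\{x,y\}}p_xp_y(w_y-w_x)^2\le C\sum_x\rho_x^{2m-2}p_x^2\le CF^{1-1/m}N^{1/m}.$$
Hence $(F^{1/m})'\le C(1+t)^{-d/(2m)}$. Since $F(0)=1$, we get $F(t)\le CR^{d+2}$ with $R=\sqrt{1+t}$. By Cauchy–Schwarz,
$$E|X_t|\le R+\sum_{|x|>R}\rho_xp_x\le R+F(t)^{1/2}\Big(\sum_{|x|>R}\rho_x^{-2d}\Big)^{1/2}\le CR.\qquad\square$$

**Lemma 2.** *Let $g:[s,t]\times\mathbb Z^d\to\mathbb R^d$ be square integrable and vanish outside a fixed finite set of sites. Then*
$$\sum_xE_{s,x}\Big[\Big(\int_s^t\operatorname{div}g(r,X_r)\,dr\Big)^2\Big]\le2\int_s^t\|g(r,\cdot)\|^2\,dr.$$

*Proof.* Put $W=\operatorname{div}g$ and
$$h(r,x)=E_{r,x}\int_r^tW(r',X_{r'})\,dr',\qquad J=\int_s^t\langle W,h\rangle\,dr.$$
Expand the square, and use the Markov property and $\sum_xp(s,x;r,y)=1$. This shows that the left side of the claim equals $2J$. Fubini's theorem applies because $\int_s^t\sum_x|W|\,dr<\infty$.

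The backward equation reads $W=-\partial_rh-\mathcal L_rh$, with $h(t,\cdot)=0$. Pairing it with $h$ gives
$$J=\tfrac12\|h(s,\cdot)\|^2+\int_s^t\langle\nabla h,a\nabla h\rangle\,dr\ge\int_s^t\|\nabla h\|^2\,dr.$$
Consequently,
$$2J=-2\int_s^t\langle g,\nabla h\rangle\,dr\le\int_s^t\|g\|^2\,dr+J.\qquad\square$$

## 4. A bounded approximate corrector

**Lemma 3.** *Let $1\le j\le d$ and $\delta>0$. There are a bounded function $u$ on $\Omega$, with $u(t,x)$ uniformly Lipschitz in $t$, and $g\in L^2(\mathbb P;\mathbb R^d)$ such that*
$$\|\nabla u\|_{\mathbb P}\le\Lambda,\qquad\|g\|_{\mathbb P}\le\delta,$$
*and, almost surely, for all $x$ and a.e. $t$,*
$$(\partial_t+\mathcal L_t)\big(x_j+u(t,x)\big)=\operatorname{div}g(t,x).\tag{1}$$

*Proof.* Let $V=\operatorname{div}(ae_j)$, so that $V(t,x)=\mathcal L_tx_j$. For $\lambda>0$, define functions on $\Omega$ by
$$u_\lambda=\int_0^\infty e^{-\lambda t}\,E\big[V(t,X_t)\big]\,dt,\qquad q_\lambda=a(e_j+\nabla u_\lambda).$$
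Both are bounded. The stationary field of $u_\lambda$ is
$$u_\lambda(t,x)=\int_t^\infty e^{-\lambda(r-t)}E_{t,x}[V(r,X_r)]\,dr.$$
By the backward equation, it is uniformly Lipschitz in $t$ and satisfies
$$\lambda u_\lambda-\partial_tu_\lambda=V+\mathcal L_tu_\lambda=\operatorname{div}q_\lambda.\tag{2}$$

Multiply (2) at $x=0$ by $u_\lambda$, integrate over $t\in[0,1]$ and take expectations. The time derivative contributes nothing, by stationarity. Thus
$$\lambda\|u_\lambda\|_{\mathbb P}^2=-\mathbb E\big[\nabla u_\lambda\cdot a(e_j+\nabla u_\lambda)\big]\le\Lambda\|\nabla u_\lambda\|_{\mathbb P}-\|\nabla u_\lambda\|_{\mathbb P}^2 .$$
It follows that
$$\|\nabla u_\lambda\|_{\mathbb P}\le\Lambda,\qquad\|q_\lambda\|_{\mathbb P}\le C,\qquad\|\lambda u_\lambda\|_{\mathbb P}\le\Lambda\sqrt\lambda.\tag{3}$$

Now multiply (2) instead by $\lambda e^{-\lambda t}$ and integrate over $t\ge0$. This gives
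$$\lambda u_\lambda=\operatorname{div}g_\lambda,\qquad\text{where}\quad g_\lambda=\int_0^\infty\lambda e^{-\lambda t}\,q_\lambda\circ\tau_{t,0}\,dt.\tag{4}$$
By (2) and (4), the pair $(u_\lambda,g_\lambda)$ satisfies (1). Also $\|g_\lambda\|_{\mathbb P}\le\|q_\lambda\|_{\mathbb P}\le C$.

By (T4), $g_\lambda$ converges weakly to some $g_0$ along a sequence $\lambda\to0$. By (3) and (4), $\operatorname{div}g_\lambda\to0$ in $L^2(\mathbb P)$, so $\operatorname{div}g_0=0$. By Fubini's theorem, almost surely $\operatorname{div}g_0(t,x)=0$ for all $x$ and a.e. $t$.

Using (T4) again, choose a finite convex combination with $\|\sum_ic_ig_{\lambda_i}-g_0\|_{\mathbb P}\le\delta$. Equation (1) and the gradient bound are preserved by convex combinations. Therefore
$$u=\sum_ic_iu_{\lambda_i},\qquad g=\sum_ic_ig_{\lambda_i}-g_0$$
have the required properties. $\square$

## 5. Proof of the theorem

We first record the usual law of large numbers for the environment seen from the walk.

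**Lemma 4.** *If $f$ is bounded and measurable on $\Omega$, then for $\mathbb P$-a.e. $\omega$,*
$$\frac1t\int_0^tf(r,X_r)\,dr\to\mathbb Ef\qquad P\text{-a.s.}$$

*Proof.* Work under the joint law of $(\omega,X)$. The Markov process $\eta_t=\tau_{t,X_t}\omega$ is stationary, since for bounded $\varphi$,
$$\mathbb E\,E[\varphi(\eta_t)]=\mathbb E\Big[\varphi\sum_yp(-t,-y;0,0)\Big]=\mathbb E\varphi.$$
By Birkhoff's theorem, the averages converge a.s. to some $Y$ with mean $\mathbb Ef$.

Put $\psi(\omega)=E[Y]$. The conditional expectation of $Y$ given $\omega$ and $(X_r)_{r\le t}$ is $\psi(\eta_t)$. This martingale has constant second moment, so $\psi(\eta_t)=\psi(\omega)$ a.s. Letting $t\to\infty$ gives $Y=\psi(\omega)$. Since $p>0$, we also get $\psi\circ\tau_{t,y}=\psi$ a.s. for all $t>0$ and $y$. By ergodicity, $\psi$ is constant. $\square$

**Step 1: the martingales.** For each $k\in\mathbb N$, apply Lemma 3 with $\delta=1/k$ to each $j$. Collect the results into $u^k=(u^{k,j})_{j\le d}$ and $g^k=(g^{k,j})_{j\le d}$, and write $\operatorname{div}g^k=(\operatorname{div}g^{k,j})_{j\le d}$. By (1) and Dynkin's formula, for a.e. $\omega$,
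$$X_t=M^k_t+u^k(0,0)-u^k(t,X_t)+\int_0^t\operatorname{div}g^k(r,X_r)\,dr,\tag{5}$$
where $M^k$ is a $P$-martingale with bounded jumps. Its predictable covariation is $\int_0^t\Gamma_k(r,X_r)\,dr$, where $\Gamma_k$ is the bounded function
$$\Gamma_k=\sum_{y\sim0}\mu_{0y}(0)\,\big(y+u^k(0,y)-u^k(0,0)\big)^{\otimes2}.$$
By Lemma 4 and (T2), for a.e. $\omega$ the process $M^{k,n}_t=n^{-1}M^k_{n^2t}$ converges in law to Brownian motion with covariance $\Sigma_k=\mathbb E\Gamma_k$. Moreover, $E|M^{k,n}_s|^2\to s\operatorname{tr}\Sigma_k$ by bounded convergence.

For $\xi\in\mathbb R^d$, stationarity gives
$$\xi\cdot\Sigma_k\xi=2\,\mathbb E[\zeta\cdot a\zeta],\qquad \zeta=\xi+\nabla(\xi\cdot u^k).$$
Since $\mathbb E\zeta=\xi$ and $\|\zeta\|_{\mathbb P}\le C|\xi|$, we have $2I\le\Sigma_k\le CI$. Restrict $k$ to a deterministic subsequence along which $\Sigma_k\to\Sigma\ge2I$.

From now on, fix $\omega$ such that, for every $k$, the conclusions above hold and (T1) holds for $f=|g^k|^2$. These $\omega$ form a set of full measure. Let $n\to\infty$ along an arbitrary sequence.

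**Step 2: tightness.** For $\sigma_n$ and $h_n$ as in (T3), the strong Markov property and Lemma 1 give
$$E|X^n_{\sigma_n+h_n}-X^n_{\sigma_n}|\le C\sqrt{n^{-2}+h_n}\to0.$$
Hence $(X^n)$ is tight. In particular, for every $t$,
$$\gamma_t(R):=\limsup_nP\Big(\sup_{r\le t}|X^n_r|>R\Big)\to0\qquad\text{as }R\to\infty.$$

**Step 3: the error.** Put $D^{k,n}=X^n-M^{k,n}$. We claim that, for each $t>0$,
$$\lim_k\,\limsup_n\,E\big[1\wedge|D^{k,n}_t|\big]=0.\tag{6}$$
Fix $0<s<t$ and $R>1+\sqrt t$. Lemma 1 and Step 1 give
$$\limsup_nE|D^{k,n}_s|\le C\sqrt s.$$
To treat the interval $[s,t]$, set
$$\tilde g(r,x)=g^k(r,x)\mathbf 1_{\{|x|_\infty\le2Rn\}},\qquad A=\frac1n\int_{n^2s}^{n^2t}\operatorname{div}\tilde g(r,X_r)\,dr.$$
On the event $\{\sup_{r\le t}|X^n_r|\le R\}$, the truncation does not change the integral. On this event, (5) gives
$$|D^{k,n}_t-D^{k,n}_s|\le\frac2n\sup|u^k|+|A|.$$
By the Markov property at time $n^2s$, Cauchy–Schwarz, and Lemmas 1 and 2,
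$$\begin{aligned}
(E|A|)^2&=\Big(\sum_xp(0,0;n^2s,x)\,E_{n^2s,x}|A|\Big)^2\\
&\le\|p(0,0;n^2s,\cdot)\|^2\,\sum_xE_{n^2s,x}\big[|A|^2\big]\\
&\le Cs^{-d/2}\,n^{-d-2}\int_0^{(2Rn)^2}\sum_{|x|_\infty\le2Rn}|g^k(r,x)|^2\,dr.
\end{aligned}$$
By (T1), the limit of the last line is at most $Cs^{-d/2}R^{d+2}k^{-2}$. Altogether,
$$\limsup_nE\big[1\wedge|D^{k,n}_t|\big]\le C\sqrt s+\gamma_t(R)+Cs^{-d/4}R^{1+d/2}\,k^{-1}.$$
Let $k\to\infty$, and then $R\to\infty$ and $s\to0$. This proves (6).

**Step 4: conclusion.** Let $B^S$ denote Brownian motion with covariance $S$. Let $\Phi$ be a bounded Lipschitz function of the values of a path at finitely many times. By Step 1 and (6),
$$\lim_k\,\limsup_n\,\big|E\Phi(X^n)-E\Phi(B^{\Sigma_k})\big|=0.$$
Since $\Sigma_k\to\Sigma$, the finite-dimensional distributions of $X^n$ converge to those of $B^\Sigma$. Together with Step 2, this proves the theorem. $\blacksquare$

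**Remark (measurability).** In [2] the $\sigma$-algebra on the space of environments is left unspecified. Our convention that the action is jointly measurable, also made in [3], loses no generality. The walk depends only on the functions $I_e(t)=\int_0^t\mu_e(r)\,dr$. These are measurable in $\omega$ as soon as the transition probabilities are, because
$$\int_s^t\mu_{xy}(r)\,dr=\lim\sum_ip(t_i,x;t_{i+1},y)$$
along partitions of $[s,t]$ with vanishing mesh. The families $(I_e)$ with slopes in $[C_l,C_u]$ form a compact metric space on which the shifts act continuously. The image of $\mathbb P$ on this space is stationary and ergodic. Taking $a_i=\limsup_{k\to\infty}kI_{\{0,e_i\}}(1/k)$ recovers the conductances for a.e. time, and hence the same walk.
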